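\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\etal}{\emph{et al.}}
\renewenvironment{proof}
{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Stack and Queue Layouts,\\ Two Layers at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dujmovi\'c and Frati proved that $5\ell\cdot\log_2 n$ stacks suffice to lay out any $n$-vertex graph with layered $\ell$-separators. Their proof, like the later one through layered pathwidth, sorts the edges into types and excludes crossings case by case. We give a proof without case analysis. A one-paragraph induction lays out all the edges within two consecutive layers at once, and the bound $4\ell\cdot\log_2 n$ follows. With one more lemma, we obtain layouts with $3\ell\cdot\log_2 n$ stacks and with $2\ell\cdot\log_2 n$ queues.
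\end{abstract}

\section{Introduction}

Let $\sigma$ be a total order of the vertices of a graph $G$. Two edges \emph{cross} if they can be written as $vw$ and $xy$ with $v<_\sigma x<_\sigma w<_\sigma y$, and a \emph{stack} is a set of pairwise non-crossing edges. The \emph{stack-number} of $G$ is the least $s$ such that, for some $\sigma$, the edges of $G$ can be partitioned into $s$ stacks.

This note simplifies the proof of a theorem of Dujmovi\'c and Frati~\cite{DF} on the stack-number. A \emph{layering} of $G$ is a partition of $V(G)$ into (possibly empty) \emph{layers} $V_0,\dots,V_p$ such that every edge lies within a layer or joins two consecutive layers. We say that $G$ has a \emph{layered $\ell$-separator} if, for some fixed layering, every subgraph $G'$ of $G$ contains a vertex set $S$ such that $|S\cap V_i|\le\ell$ for all $i$, and no component of $G'-S$ has more than $|V(G')|/2$ vertices. The main theorem of~\cite{DF} is the following statement with $5$ in place of $4$.

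\begin{theorem}\label{th:main}
If an $n$-vertex graph has a layered $\ell$-separator, then its stack-number is at most $4\ell\cdot\log_2 n$.
\end{theorem}

The proof in~\cite{DF} separates the intra-layer edges from the inter-layer edges, and each kind has its own assignment rule, crossing analysis, and recurrence. The simplest other proof we know goes through the theorem of Dujmovi\'c, Morin, and Yelle~\cite{DMY} that the stack-number is at most four times the \emph{layered pathwidth}. Recursive separation gives layered pathwidth at most $\ell\cdot\log_2 n+1$, so the leading constant $4$ is already available from their work. On that route, one builds a path decomposition, normalizes it, colours the vertices greedily, labels each edge by a parity, a slope, and a colour, and then checks the possible configurations of two crossing edges. Pupyrev~\cite{Pup} independently proved a related bound for the strong product of a path and a graph of bounded pathwidth, also by treating several kinds of edges in turn.

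We keep the vertex ordering of Dujmovi\'c and Frati, and their ideas of giving stacks to separator vertices and sharing stacks among components. What we change is the statement proved by induction: it concerns the whole subgraph induced by \emph{one pair of consecutive layers}. There, a layered separator is just a set of at most $2\ell$ vertices, and the components are arranged in a palindrome. Neither fact depends on the direction of an edge, so no edge types, vertex colouring, or path decomposition are needed. Handling two levels at a time and reusing stacks on alternate levels is itself an old idea, used for planar graphs by Yannakakis~\cite{Yan}.

The theorem is of interest because it applies to classes that are not minor-closed. Consider the \emph{$(g,k)$-planar} graphs, those having a drawing on a surface of Euler genus at most $g$ in which no edge is crossed more than $k$ times. They have layered treewidth at most $(4g+6)(k+1)$~\cite{DEW}, and hence layered $(4g+6)(k+1)$-separators~\cite{DMW}. We thus recover the following result; the one in~\cite{DF} for map graphs follows in the same way.

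\begin{corollary}[Dujmovi\'c and Frati~\cite{DF}]
The stack-number of $n$-vertex $(g,k)$-planar graphs is \Oh{\log n} when $g$ and $k$ are fixed.
\end{corollary}

The same induction applies to queues. Two edges \emph{nest} if they can be written as $vw$ and $xy$ with $v<_\sigma x<_\sigma y<_\sigma w$. A \emph{queue} is a set of edges no two of which nest, and the \emph{queue-number} is defined like the stack-number, with queues in place of stacks. Under the hypothesis of Theorem~\ref{th:main}, Dujmovi\'c~\cite{Duj} bounded the queue-number by \Oh{\ell\log n}, and the bound $3\ell\cdot\log_2 n$ is proved in~\cite{DF}. The next result, which is not needed for Theorem~\ref{th:main}, lowers the constants for both kinds of layout.\footnote{Under the stronger hypothesis of layered treewidth at most $\ell$, better leading constants are known. Bannister~\etal~\cite{BDDEW} bound the layered pathwidth of such graphs by $\ell\cdot\log_3 n+\Oh{\ell}$, which leads to $4\ell\cdot\log_3 n+\Oh{\ell}$ stacks and $3\ell\cdot\log_3 n+\Oh{\ell}$ queues~\cite{BDDEW,DMY}.}

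\begin{theorem}\label{th:refined}
If an $n$-vertex graph has a layered $\ell$-separator, then its stack-number is at most $3\ell\cdot\log_2 n$ and its queue-number is at most $2\ell\cdot\log_2 n$.
\end{theorem}

\section{Proofs of Theorem~\ref{th:main} and Theorem~\ref{th:refined}}

Suppose that $G$ has $n\ge 1$ vertices and a layered $\ell$-separator for the layering $V_0,\dots,V_p$. We recursively define an ordering $\sigma$ of $V(G)$ that lists the layers $V_0,\dots,V_p$ one after another. For $n=1$ there is nothing to choose.

For $n\ge2$, take a set $S$ with at most $\ell$ vertices per layer such that the components $G_1,\dots,G_k$ of $G-S$ have at most $n/2$ vertices each. Every $G_j$ inherits the layering (with the same indices) and the hypothesis, so it has a recursively defined ordering $\sigma_j$. Within layer $V_i$, list first the vertices of $S$, in any order, and then those of
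\[
G_1,G_2,\dots,G_k \quad\text{if $i$ is even},\qquad\qquad
G_k,\dots,G_2,G_1 \quad\text{if $i$ is odd},
\]
keeping the vertices of each $G_j$ in the order $\sigma_j$. Since $\sigma_j$ also lists the layers one after another, the restriction of $\sigma$ to $V(G_j)$ is $\sigma_j$.

\medskip
{\bf Stack layout construction.} For $0\le i\le p$, the \emph{$i$-th strip} is the subgraph induced by $V_i\cup V_{i+1}$, where $V_{p+1}=\emptyset$. Every edge lies in a strip. The strips with $i$ even occupy disjoint intervals of $\sigma$, so they can all use one set of stacks. Likewise, the strips with $i$ odd can all use a second set. Theorem~\ref{th:main} therefore reduces to the next lemma.

\begin{lemma}\label{le:strip}
With respect to $\sigma$, the edges of any strip can be partitioned into at most $2\ell\cdot\log_2 n$ stacks.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ there are no edges, so let $n\ge 2$. The strip contains at most $2\ell$ vertices of $S$. Edges with a common endpoint do not cross, so $2\ell$ stacks hold all the edges of the strip that meet $S$. Each other edge of the strip lies in some $G_j$, and by induction those in one $G_j$ fit into at most $2\ell\cdot\log_2(n/2)$ stacks. Along the strip, the components appear as
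\[
G_1,\dots,G_k,G_k,\dots,G_1 \qquad\text{or}\qquad G_k,\dots,G_1,G_1,\dots,G_k .
\]
Thus the vertices of any two components form (possibly empty) blocks in the pattern $ABBA$, whereas a crossing between their edges requires an alternation $ABAB$ or $BABA$. Hence all the components can use the same stacks, and the total is at most $2\ell+2\ell\cdot\log_2(n/2)=2\ell\cdot\log_2 n$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\medskip
{\bf Refined stack layout construction.} Both parts of Theorem~\ref{th:refined} come from the following variant of Lemma~\ref{le:strip}.

\begin{lemma}\label{le:parts}
With respect to $\sigma$, for each $0\le i\le p$,
\begin{enumerate}
\item[(a)] the edges between $V_i$ and $V_{i+1}$ can be partitioned into at most $\ell\cdot\log_2 n$ stacks;
\item[(b)] the edges within $V_i$ can be partitioned into at most $\ell\cdot\log_2 n$ queues.
\end{enumerate}
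\end{lemma}

\begin{proof}
We again use induction on $n$, the case $n=1$ being trivial. In (a), the components can share their stacks, as in Lemma~\ref{le:strip}. In (b), they can share their queues, because they occupy disjoint intervals of $V_i$. Since $\ell+\ell\cdot\log_2(n/2)=\ell\cdot\log_2 n$, it remains to place the edges that meet $S$ in $\ell$ stacks for (a), and in $\ell$ queues for (b).

For (b), use one queue for each vertex of $S\cap V_i$; edges with a common endpoint do not nest. For (a), write $(x,y)$ for an edge joining the $x$-th vertex of $V_i$ to the $y$-th vertex of $V_{i+1}$. If this edge meets $S$, then $\min\{x,y\}\le\ell$, as $S$ comes first in each layer. Put it in stack number $\min\{x,y\}$. Two crossing edges can be written as $(x,y)$ and $(x',y')$ with $x<x'$ and $y<y'$. Then $\min\{x,y\}<\min\{x',y'\}$, so they are in different stacks.
\end{proof}

By Lemma~\ref{le:strip}, the even strips together need at most $2\ell\cdot\log_2 n$ stacks. Every remaining edge joins $V_i$ to $V_{i+1}$ for some odd $i$. Since the odd strips occupy disjoint intervals, Lemma~\ref{le:parts}(a) places all these edges in at most $\ell\cdot\log_2 n$ further stacks. This proves the first bound of Theorem~\ref{th:refined}.

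\medskip
{\bf Queue layout construction.} We use the standard exchange of stacks and queues by reversal of alternate layers (see Heath, Leighton, and Rosenberg~\cite{HLR}). Let $\tau$ be obtained from $\sigma$ by reversing the order within every odd layer.

Reversing a layer does not change which of its edges nest, and distinct layers occupy disjoint intervals of $\tau$. By Lemma~\ref{le:parts}(b), all the edges that lie within layers fit into at most $\ell\cdot\log_2 n$ queues with respect to $\tau$.

Exactly one of $V_i$ and $V_{i+1}$ is reversed, so two edges between these layers nest in $\tau$ if and only if they cross in $\sigma$. The stacks of Lemma~\ref{le:parts}(a) are therefore queues with respect to $\tau$. Moreover, for $i<i'$, an edge between $V_i$ and $V_{i+1}$ both starts earlier and ends earlier than an edge between $V_{i'}$ and $V_{i'+1}$, so the two do not nest. Hence one set of at most $\ell\cdot\log_2 n$ queues serves for all $i$. Altogether we use at most $2\ell\cdot\log_2 n$ queues, which completes the proof of Theorem~\ref{th:refined}.

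\end{document}
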